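# Strong stability of SDEs without monotonicity: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hutzenthaler and Jentzen proved a perturbation estimate for stochastic differential equations without global monotonicity. They deduced strong order 1/2 for a specially tamed Euler scheme, using exponential moments of both the solution and the scheme. We consider finite-dimensional equations with polynomially controlled $C^{1,\alpha}$ coefficients whose solution has all moments. We show that a perturbation estimate holds in every $L^r$ if and only if the linearisation along the exact solution has all moments. The same condition is necessary and sufficient for all consistent one-step methods to attain their order, with the error truncated at 1. When only finitely many moments exist, we give sharp bounds on the admissible $r$. Applications include the Duffing–van der Pol oscillator with velocity-dependent noise and the Brusselator with multiplicative noise.

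## 1. Known results

Let $W=(W^1,\dots,W^m)$ be a Brownian motion on a filtered probability space satisfying the usual conditions. Write $W^0_t=t$, $\sigma_0=\mu$ and $\sigma=(\sigma_1,\dots,\sigma_m)$. Let $X$ be an $\mathbb R^d$-valued solution of
$$X_t=X_0+\sum_{j=0}^m\int_0^t\sigma_j(X_s)\,dW^j_s,\qquad 0\le t\le T,\tag{1}$$
and let $\mathcal L$ be the generator. We write $\|\cdot\|_r$ for the $L^r(\Omega)$ (quasi-)norm, and put $h=T/N$, $t_k=kh$.

Let $Y$ be an Itô process with drift $a$ and diffusion coefficient $b$. Hutzenthaler and Jentzen [1, Theorem 1.2] bound $\|X_\tau-Y_\tau\|_r$ by norms of $X_0-Y_0$, $a-\mu(Y)$ and $b-\sigma(Y)$. The constant is an exponential moment of a one-sided Lipschitz quotient along the pair $(X,Y)$. Their convergence theorem [1, Theorem 1.3] makes the following assumption.

**(H$_r$)** There are $c>0$, $a\ge0$, $p,q\ge2$ and $q_0,q_1\in(0,\infty]$ with $\frac1p+\frac1{q_0}+\frac1{q_1}=\frac1r$, and functions $U_0\ge1$, $U_1\ge0$, with these properties. The functions $\mu,\sigma,U_1$ are $C^1$ with polynomially growing derivatives. The function $U_0$ is $C^3$, with $\sum_{i=1}^3|D^iU_0|\le cU_0^{1-1/q}$, $|x|^{1/c}\le c(1+U_0(x))$ and $\mathbb Ee^{U_0(X_0)}<\infty$. Finally,
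$$\mathcal LU_0+\tfrac12|\sigma^\top\nabla U_0|^2+U_1\le aU_0+c,$$
$$\frac{(x-y)\cdot(\mu(x)-\mu(y))+\frac{(p-1)(1+1/c)}2|\sigma(x)-\sigma(y)|^2}{|x-y|^2}\le c+\frac{U_0(x)+U_0(y)}{2q_0Te^{aT}}+\frac{U_1(x)+U_1(y)}{2q_1e^{aT}}.$$

Under (H$_r$) they prove $\max_k\|X_{t_k}-Y_k\|_r\le Ch^{1/2}$ for the scheme
$$Y_{k+1}=Y_k+\mathbf 1_{\{|Y_k|<\exp(|\ln h|^{1/2})\}}\frac{D_k}{1+|D_k|^2},\qquad D_k=\mu(Y_k)h+\sigma(Y_k)(W_{t_{k+1}}-W_{t_k}).\tag{2}$$

The strongest later results that I know are these.

- Hudde, Hutzenthaler and Mazzonetto [2] make the perturbation estimate uniform in time. The exponential factor remains.
- Dai and Wang [3, 4] obtain orders 1 and 3/2 for stopped increment-tamed schemes under hypotheses of type (H$_r$). They need exponential moments of the scheme, which several standard schemes lack [5].
- The Itô–Alekseev–Gröbner formula [6] replaces monotonicity by a global $C^2$ flow, with moments of its first two derivatives started from the approximation. Dause, Friz, Jentzen and Song [7] weaken its integrability assumptions on $a$ and $b$.
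- Tretyakov and Zhang [8] treat general one-step methods, and Johnston [9] treats the Euler method with large paths discarded. Both assume global monotonicity.

All of these give sufficient conditions only. Some condition is needed even for smooth bounded coefficients [10].

## 2. New results

Put $\langle x\rangle=1+|x|$. For a process $u$ write $u^*_\tau=\sup_{t\le\tau}|u_t|$, $u^*=u^*_T$, and $u^*_I=\sup_{t\in I}|u_t|$. Let $\pi$ be the projection onto the closed unit ball. We use the Hilbert–Schmidt norm for $\sigma$ and the operator norm for Jacobians.

**(A)** $X^*$ has all moments. For some $c\ge1$, with $\Lambda(x)=c\langle x\rangle^c$, each $\sigma_j$ is $\Lambda(x)$-Lipschitz on the unit ball about $x$.

**(A$_\alpha$)** Here $0<\alpha\le1$. Condition (A) holds, $\sigma_j\in C^1$, and $|D\sigma_j(y)-D\sigma_j(x)|\le\Lambda(x)|y-x|^\alpha$ for $|y-x|\le1$.

The *residual* of an adapted càdlàg process $Y$ is
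$$R_t=Y_t-X_0-\sum_j\int_0^t\sigma_j(Y_s)\,dW^j_s .$$
We study the following perturbation estimate.

**(P$_r$)** There are $C,q<\infty$ such that, for every adapted càdlàg $Y$ and every stopping time $\tau\le T$,
$$\|1\wedge(Y-X)^*_\tau\|_r\le C\,\|1\wedge R^*_\tau\|_q .$$

The constant does not depend on $Y$. For an Itô process, the Burkholder–Davis–Gundy (BDG) inequality bounds $\|R^*_\tau\|_q$ by the $L^q$ norms of the three defects used in [1]. The residual norm is a continuous-time version of the stochastic Spijker norm of Beyn and Kruse [11]. It detects cancellations, and therefore higher orders. If $Y$ has moments, the truncation can be removed, with a smaller $r$, by Hölder's inequality and the identity $x=(1\vee x)(1\wedge x)$.

Under (A$_\alpha$), let $dJ_t=\sum_jD\sigma_j(X_t)J_t\,dW^j_t$ with $J_0=I$. Define
$$J_{s,t}=J_tJ_s^{-1},\qquad K=\sup_{s\le t\le T}|J_{s,t}|\ge1,$$
$$p_*=\sup\Big\{p>0:\sup_{s\le t}\mathbb E|J_{s,t}|^p<\infty\Big\},\qquad r_*=\sup\{r>0:(\mathrm P_r)\text{ holds}\},$$
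where $\sup\emptyset=0$. The number $r_*$ is also defined under (A) alone.

**Theorem 1 (perturbations).** Assume (A$_\alpha$) and put $\beta=1+1/\alpha$.

(a) Let $q\ge2$ and $0<q'<q$. There is $C$ with the following property. For every $Y$ and $\tau$ there is a random variable $G\ge1$ with $\|G\|_{q'}\le C$ such that, with $\varepsilon=\|1\wedge R^*_\tau\|_q$,
$$(Y-X)^*_\tau\le KG\varepsilon\quad\text{a.s. on }\{(KG)^\beta\varepsilon<1\}.$$

(b) We have
$$\frac{\alpha}{1+\alpha}\,p_*\le r_*\le p_* .$$
In particular, (P$_r$) holds for all $r$ if and only if $p_*=\infty$, and for some $r$ if and only if $p_*>0$.

(c) Neither constant in (b) can be improved uniformly in the dimension.

The criterion concerns one linear equation along one solution. No flow is needed, and (1) may explode from other initial values.

### One-step methods

A *one-step method* has the form $Y_0=X_0$, $Y_{k+1}=\Psi_{N,k}(Y_k,\Delta_kW)$. Here $\Psi_{N,k}$ is measurable and $\Delta_kW=(W_{t_k+s}-W_{t_k})_{s\le h}$.

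Let $X^{k,x}$ start from $x$ at time $t_k$ and solve the equation with the bounded Lipschitz coefficients $\sigma_j(x+\pi(\cdot-x))$. It solves (1) until it leaves the unit ball about $x$. The local error is
$$\ell_k(x)=\Psi_{N,k}(x,\Delta_kW)-X^{k,x}_{t_{k+1}}.$$

Call a sequence of events *negligible* if their probabilities are $O(N^{-M})$ for every $M$. A method is *consistent of order $\gamma>0$* if there are radii $\rho_N\in(0,\infty]$ such that $\{X^*+1>\rho_N\}$ is negligible and, for each $q\ge2$, some $C$ satisfies
$$|\mathbb E\ell_k(x)|\le C\langle x\rangle^Ch^{\gamma+1},\qquad\|\ell_k(x)\|_q\le C\langle x\rangle^Ch^{\gamma+1/2}\tag{3}$$
for all $N$, all $k$ and all $|x|<\rho_N$. These are Milstein's local conditions, as in [8]. They hold for the usual schemes (Section 4). Put $E_N=\max_k|Y_k-X_{t_k}|$.

**Theorem 2 (convergence and its converse).**

(a) Assume (A) and $r<r_*$. Every consistent method of order $\gamma$ satisfies
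$$\|1\wedge E_N\|_r=O(h^\gamma).\tag{4}$$
If $\|\max_k|Y_k|\|_s=O(N^\delta)$ for all $s,\delta>0$, then also $\|E_N\|_r=O(h^\gamma)$. If $r_*=\infty$, the clipped outputs $N\pi(Y_k/N)$ satisfy this untruncated bound with no moment assumption.

(b) Assume (A$_\alpha$). Then $p_*=\infty$ if and only if (4) holds for all $r$, all $\gamma$ and all consistent methods of order $\gamma$.

The next result covers (H$_r$), where the derivatives need not be Hölder continuous.

**Theorem 3.** Assume (A). Let $p>2$, $b\in(0,\infty]$, $\kappa\ge1$, and let $\lambda\ge0$ be continuous. Suppose that
$$(y-x)\cdot(\mu(y)-\mu(x))+\tfrac{p-1}2|\sigma(y)-\sigma(x)|^2\le\lambda(x)|y-x|^2$$
whenever $|y-x|\le\omega(x):=(\kappa\langle x\rangle^\kappa)^{-1}$. Suppose also that $\exp\int_0^T\lambda(X_t)\,dt\in L^b$. Then $r_*\ge(1/p+1/b)^{-1}$.

**Corollary 4.** (H$_r$) implies (A) and $r_*>r$. Hence, under exactly the hypotheses of [1, Theorem 1.3], Theorem 2(a) applies to every consistent method of every order. In particular, the scheme (2) satisfies $\|E_N\|_r=O(h^{1/2})$.

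### Examples

Below, $f,g,f_i,g_i$ are $C^2$ functions on $\mathbb R^2$ with bounded first derivatives and polynomially bounded second derivatives. The functions $g,g_i$ take values in $\mathbb R^{1\times m}$. Initial values are deterministic.

**Theorem 5.** Each of the following equations satisfies (A$_1$).

(i) Let $a>0$ and $b\in\mathbb R$. Then $p_*=r_*=\infty$ for
$$dx=v\,dt,\qquad dv=\big(f(x,v)-ax^2v-bx^3\big)dt+g(x,v)\,dW.$$

(ii) Let $k>0$, $j\in\mathbb N$ and $x_0,y_0>0$. Suppose that $f_1\ge-Cx$, $f_2\ge-Cy$, $|g_1|\le Cx$ and $|g_2|\le Cy$ on $(0,\infty)^2$. Then $p_*=r_*=\infty$ for
$$dx=(f_1+kx^jy)\,dt+g_1\,dW,\qquad dy=(f_2-kx^jy)\,dt+g_2\,dW.$$
If $g_1\,dW=\vartheta x\,dW^1$ with $\vartheta\ne0$, then (H$_r$) fails for every $r$ and $T$.

(iii) Let $a_1,a_2,a_3>0$, $b_3\ne0$ and $X_0=(0,0,z_0)$ with $z_0<0$. Then $p_*=r_*=0$ for the Lorenz system
$$\begin{aligned}dx&=a_1(y-x)\,dt+b_1x\,dW^1,\\ dy&=(a_2x-y-xz)\,dt+b_2y\,dW^2,\\ dz&=(xy-a_3z)\,dt+b_3z\,dW^3.\end{aligned}$$

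Part (i) contains the van der Pol and Duffing–van der Pol oscillators, which [1] treats only for $g=g(x)$. Part (ii) contains the Brusselator ($j=2$) and the predator–prey model ($j=1$). Convergence without a rate is known for such models [12]. I know of no earlier strong rate for (i) with noise linear in $v$, or for the Brusselator with linear multiplicative noise. Part (iii) shows that the perturbation theory for the Lorenz system with bounded noise does not extend to linear noise for all initial values.

All results here are finite-dimensional. I make no claim about the SPDE results of [1].

## 3. Proof of Theorem 1(a) and (b)

Variation of constants would put the anticipating factor $J_{s,t}$ inside a stochastic integral. We avoid this by using Itô calculus only on short intervals and joining the intervals pathwise. The number of intervals is polynomial in $X^*$, so the moments of $X^*$ absorb the cost.

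Constants $C$ may change from line to line. They never depend on $n,N,k,Y,\tau$.

### Localisation

Let $n_X=\lceil\sup_t\Lambda(X_t)\rceil$, which has all moments. For nonnegative random variables $V_n$ and $0<q'<q$,
$$\|V_n\|_q\le Cn^C\text{ for all }n\quad\Longrightarrow\quad\|V_{n_X}\|_{q'}\le C'.\tag{5}$$
Indeed, Hölder's inequality gives $\mathbb EV_{n_X}^{q'}\le\sum_n\|V_n\|_q^{q'}\,\mathbb P(n_X=n)^{1-q'/q}$.

Fix $n\ge1$. In this section $t_k=kT/n^2$ and $I_k=[t_k,t_{k+1}]$. Let $\theta_n=\inf\{t\le T:\Lambda(X_t)>n\}$, with $\inf\emptyset=\infty$, and define
$$F^j_t(v)=\mathbf 1_{\{t<\theta_n\}}\big[\sigma_j(X_t+\pi v)-\sigma_j(X_t)\big],\qquad A^j_t=\mathbf 1_{\{t<\theta_n\}}D\sigma_j(X_t).$$
Then $F^j_t$ is $n$-Lipschitz, $F^j_t(0)=0$ and $|A^j_t|\le n$. Treating $|v|\le1$ and $|v|>1$ separately gives
$$|F^j_t(v)-A^j_tv|\le2n|v|^{1+\alpha}\qquad(v\in\mathbb R^d).\tag{6}$$
Let $J^n_{s,t}$ be the propagator of the linear equation with coefficients $A^j$. On $\{n_X\le n\}$ we have $\theta_n=\infty$ and $J^n=J$.

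We use the following standard estimate. Suppose that $du=\sum_jH^j\,dW^j$ on $I_k$, where $|H^0|\le Cn^2(|u|+\varphi)$ and $|H^j|\le Cn(|u|+\varphi)$ for $j\ge1$, with $\varphi\ge0$ adapted and càdlàg. Then, for $q\ge2$,
$$\|u^*_{I_k}\|_q\le C\big(\|u_{t_k}\|_q+\|\varphi^*_{I_k}\|_q\big).\tag{7}$$
To see this, stop $u$ at a large level. Hölder's inequality and BDG give
$$\mathbb E\sup_{[t_k,t]}|u|^q\le C\,\mathbb E|u_{t_k}|^q+Cn^2\int_{t_k}^t\mathbb E\big(|u_s|^q+\varphi_s^q\big)ds.$$
Since $n^2|I_k|=T$, Gronwall's lemma gives (7).

**Lemma 6.** Let $q\ge2$ and $\varepsilon>0$. Let $\bar R$ be adapted and càdlàg, with $|\bar R|\le1$ and $\|\bar R^*\|_q\le\varepsilon$. Let $z$ solve
$$dz=\sum_jF^j(z+\bar R)\,dW^j\tag{8}$$
on $I_k$, with any $\mathcal F_{t_k}$-measurable initial value. Then
$$g_k:=\frac{\sup_{t\in I_k}|z_t-J^n_{t_k,t}z_{t_k}|}{\varepsilon+|z_{t_k}|^{1+\alpha}}\quad\text{satisfies}\quad\|g_k\|_q\le C,$$
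where $C$ does not depend on $\varepsilon$, $\bar R$ or $z_{t_k}$. If $\bar R=0$, this also holds for $\varepsilon=0$, with $0/0=0$.

*Proof.* The denominator $D=\varepsilon+|z_{t_k}|^{1+\alpha}$ is $\mathcal F_{t_k}$-measurable. Apply (7), with exponent $q(1+\alpha)$, to
$$u=D^{-1/(1+\alpha)}z,\qquad\varphi=\varepsilon^{-1/(1+\alpha)}|\bar R|.$$
Here $|u_{t_k}|\le1$. Since $|\bar R|\le1$, also $\mathbb E(\varphi^*)^{q(1+\alpha)}\le\varepsilon^{-q}\,\mathbb E(\bar R^*)^q\le1$. Hence $\|(z^*_{I_k})^{1+\alpha}/D\|_q\le C$.

Next let $u_t=(z_t-J^n_{t_k,t}z_{t_k})/D$. This process starts from $0$ and has coefficients
$$H^j=A^ju+\big[F^j(z+\bar R)-A^jz\big]/D.$$
By (6), $|H^j|\le n(|u|+\varphi)$ with $\varphi=|\bar R|/\varepsilon+2|z|^{1+\alpha}/D$. A second application of (7) proves the bound. The last assertion follows by monotone convergence as $\varepsilon\downarrow0$. ∎

### Proof of (a)

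If $\varepsilon=0$, pathwise uniqueness gives $Y=X$ on $[0,\tau]$. So let $\varepsilon>0$, and put $\bar R_t=\pi R_{t\wedge\tau}$. Then $\|\bar R^*\|_q=\varepsilon$.

For each $n$, let $z$ solve the globally Lipschitz equation (8) on $[0,T]$ with $z_0=0$. Set
$$G_n=1+\bar R^*/\varepsilon+\sum_{k<n^2}g_k,\qquad G=3G_{n_X}.$$
Lemma 6 gives $\|G_n\|_q\le Cn^2$. By (5), $\|G\|_{q'}\le C$.

Work on the event $\{n_X=n,\ (KG)^\beta\varepsilon<1\}$. For $t\in I_k$ put $\xi^k_t=z_t-J_{t_k,t}z_{t_k}$. Telescoping gives
$$z_t=\xi^k_t+\sum_{i<k}J_{t_{i+1},t}\,\xi^i_{t_{i+1}},$$
and hence
$$z^*_{I_k}\le KG_n\Big(\varepsilon+\max_{i\le k}|z_{t_i}|^{1+\alpha}\Big).$$
On our event $(2KG_n\varepsilon)^{1+\alpha}\le\varepsilon$. Induction on $k$ therefore gives $z^*\le2KG_n\varepsilon$, so
$$z^*+\bar R^*\le KG\varepsilon<1.\tag{9}$$
In particular $R=\bar R$ on $[0,\tau]$.

It remains to identify $z$. The process
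$$Z=Y-X-R=\sum_j\int_0^\cdot\big(\sigma_j(Y_s)-\sigma_j(X_s)\big)dW^j_s\tag{10}$$
is continuous. It solves (8) up to the stopping time
$$\eta=\tau\wedge\theta_n\wedge\inf\{t:|Z_t|+|R_t|\ge1\}.$$
Thus $Z=z$ on $[0,\eta]$. On our event, $\eta<\tau$ would imply $|z_\eta|+|R_\eta|\ge1$ by right-continuity, contradicting (9). Hence $\eta=\tau$, and (9) proves (a). ∎

### Proof of (b)

*Lower bound.* Let
$$B_n=\max_k\sup_{t\in I_k}\big(|J^n_{t_k,t}|\vee|(J^n_{t_k,t})^{-1}|\big).$$
The inverse $Q_t=(J^n_{t_k,t})^{-1}$ solves
$$dQ=Q\Big(\sum_{j\ge1}(A^j)^2-A^0\Big)dt-\sum_{j\ge1}QA^j\,dW^j.$$
So (7) applies to both $J^n$ and $Q$, and $\|B_n\|_q\le C_qn^{2/q}$ for all $q\ge2$.

For $s\in I_i$ and $t\in I_k$ with $i\le k$, we have $J_{s,t}=J_{t_k,t}J_{t_i,t_k}J_{t_i,s}^{-1}$. Therefore
$$K\le B_n^2\max_{i\le k}|J_{t_i,t_k}|\quad\text{on }\{n_X\le n\}.\tag{11}$$
For $p<p_*$, the maximum has $L^p$ norm at most $Cn^{4/p}$. Hölder's inequality and (5) now show that $K$ has all moments of order less than $p_*$.

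Part (a) implies $1\wedge(Y-X)^*_\tau\le(KG)^\beta\varepsilon$. If $r\beta<p_*$, Hölder's inequality with $q,q'$ large gives (P$_r$).

*Upper bound.* We use a solution of the linearised equation as a perturbation, as in the shadowing theory of Pilyugin and Tikhomirov [13]. Assume (P$_r$), without loss with $q\ge2$. Fix $s$, a unit vector $v$ and $M\ge1$. Put
$$u_t=\mathbf 1_{\{t\ge s\}}J_{s,t}v,\qquad\tau=T\wedge\inf\{t:|X_t|+|u_t|>M\},\qquad Y=X+\delta u,$$
where $0<\delta<1/M$. The residual is
$$R_t=\delta v\mathbf 1_{\{t\ge s\}}-\sum_j\int_0^t\big[\sigma_j(X+\delta u)-\sigma_j(X)-\delta D\sigma_j(X)u\big]dW^j.$$
Hence $\|R^*_\tau\|_q\le\delta+C_M\delta^{1+\alpha}$. Since $\delta u^*_\tau<1$, (P$_r$) gives
$$\|u^*_\tau\|_r\le C(1+C_M\delta^\alpha).$$
Let $\delta\to0$ and then $M\to\infty$. We obtain $\|\sup_{t\ge s}|J_{s,t}v|\|_r\le C$ uniformly in $s$ and $v$. Thus $r\le p_*$. ∎

Part (c) is proved in Section 5.

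## 4. One-step methods

### Standard schemes are consistent

BDG gives
$$\Big\|\sup_{t_k\le t\le t_{k+1}}|X^{k,x}_t-x|\Big\|_q\le C_q\langle x\rangle^Ch^{1/2}.\tag{12}$$
Together with (A), this yields (3) with $\gamma=1/2$ for the Euler method.

For $|x|<\exp(|\ln h|^{1/2})$, the step (2) differs from the Euler step by $-D_k|D_k|^2+O(|D_k|^5)$. This difference has $L^q$ norm $O(\langle x\rangle^Ch^{3/2})$, so (3) with $\gamma=1/2$ holds there as well.

If the coefficients are smooth with polynomially growing derivatives, the strong Itô–Taylor scheme of order $\gamma$ satisfies (3) with $\rho_N=\infty$. Indeed, replace the coefficients by smooth cutoffs that agree with them on the unit ball about $x$. By (12), this changes $X^{k,x}$ by $O(\langle x\rangle^{C}h^M)$ in $L^q$ for any $M$, with $C=C(M,q)$. The classical Itô–Taylor remainder [14, Chapters 5 and 10] is then a finite sum of multiple integrals of the required orders, with integrands bounded by $C\langle x\rangle^C$.

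### Proof of Theorem 2(a)

Put $\tilde Y_t=X^{k,Y_k}_t$ on $[t_k,t_{k+1})$ and $\tilde Y_T=Y_N$. Let $\lfloor t\rfloor$ be the last grid point not exceeding $t$, and define
$$\nu=N\wedge\min\{k:|Y_k-X_{t_k}|\ge1\text{ or }|Y_k|\ge\rho_N\},$$
$$\eta=\inf\{t:|\tilde Y_t-\tilde Y_{\lfloor t\rfloor}|\ge1\},\qquad\tau=t_\nu\wedge\eta.$$
For $t\le\tau$, the residual of $\tilde Y$ is
$$R_t=\sum_{k:\,t_{k+1}\le t}\mathbf 1_{\{k<\nu\}}\ell_k(Y_k).$$
The event $\{k<\nu\}$ belongs to $\mathcal F_{t_k}$, and on it $|Y_k|\le X^*+1$. By (3), each summand has $L^q$ norm $O(h^{\gamma+1/2})$. Its conditional mean given $\mathcal F_{t_k}$ has $L^q$ norm $O(h^{\gamma+1})$. Summing the conditional means, and applying discrete BDG to the remaining martingale, gives
$$\|R^*_\tau\|_q\le C\big(Nh^{\gamma+1}+N^{1/2}h^{\gamma+1/2}\big)\le Ch^\gamma .$$

By (12), $\mathbb P(\eta<t_\nu)\le C_qNh^{q/2}$ for every $q\ge2$, so $\{\eta<t_\nu\}$ is negligible. Outside this event and $\{X^*+1>\rho_N\}$, we have $\tau=t_\nu$, and either $\nu=N$ or $|Y_\nu-X_{t_\nu}|\ge1$. In both cases
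$$1\wedge E_N\le1\wedge(\tilde Y-X)^*_\tau.$$
Now (P$_r$) proves (4).

To remove the truncation, take $r<r_1<r_*$. By (4), $\mathbb P(E_N>1)\le Ch^{\gamma r_1}$. For $s>r$,
$$\|E_N\mathbf 1_{\{E_N>1\}}\|_r\le\|E_N\|_s\,\mathbb P(E_N>1)^{1/r-1/s}\le CN^\delta h^{\gamma r_1(1/r-1/s)}.$$
This is $O(h^\gamma)$ for large $s$ and small $\delta$.

Finally, clipping does not increase the error outside the negligible event $\{X^*>N\}$. So (4) holds for the clipped outputs. If $r_*=\infty$, the last display applies to them with $\delta=1$ and $r_1$ large. ∎

### Proof of Theorem 2(b)

If $p_*=\infty$, apply Theorem 1(b) and Theorem 2(a).

For the converse, put $\gamma=7/\alpha$ and $\delta=N^{-\gamma-1}$. For $i\in\{1,\dots,N\}$ and a standard basis vector $v$, consider
$$Y_{k+1}=X^{k,Y_k}_{t_{k+1}}+\delta v\mathbf 1_{\{k+1=i\}},\qquad e_k=Y_k-X_{t_k}.$$
Every sequence of choices $(i_N,v_N)$ defines a consistent method of order $\gamma$. Choosing the worst pair for each $N$ shows that (4) holds uniformly in $(i,v)$. By Markov's inequality,
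$$\mathbb P\big(\max_k|e_k|>\delta N^{3/2}\big)=O(N^{-r/2})$$
for every $r$, uniformly in $(i,v)$.

Let $N=n^2$ and use the notation of Section 3. Outside a negligible event, the following hold simultaneously for all $i,v,k$:

1. $|e_k|\le\delta N^{3/2}$.
2. $n_X\le n$, $B_n\le N$, and $\sup_{t\in I_k}|X_t-X_{t_k}|\le1/4$.
3. The solution $z$ of (8) on $I_k$ with $\bar R=0$ and $z_{t_k}=e_k$ satisfies $\sup_{t\in I_k}|z_t-J^n_{t_k,t}e_k|\le N|e_k|^{1+\alpha}$.

Item 3 follows from Lemma 6, Markov's inequality and a union bound.

For large $N$, these facts give $z^*_{I_k}\le2N|e_k|\le1/4$. Thus $X+z$ solves (1) on $I_k$ and stays inside the unit ball about $Y_k$. By pathwise uniqueness it equals $X^{k,Y_k}$. Consequently
$$e_{k+1}=J_{t_k,t_{k+1}}e_k+\delta v\mathbf 1_{\{k+1=i\}}+\zeta_k,\qquad|\zeta_k|\le N^4\delta^{1+\alpha}\le\delta N^{-3}.$$
For $k\ge i$ this recursion gives
$$\delta J_{t_i,t_k}v=e_k-\sum_{l<k}J_{t_{l+1},t_k}\zeta_l .$$
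Put $K_N=\max_{1\le i\le k\le N}|J_{t_i,t_k}|$. Then $K_N\le d(N^{3/2}+N^{-2}K_N)$, so $K_N\le2dN^{3/2}$ for large $N$.

By (11) and the identity $J_{0,t_k}=J_{t_1,t_k}J_{0,t_1}$, we get $K\le B_n^3K_N\le2dn^9$. Hence $\mathbb P(K>2dn^9)$ decays faster than every power of $n$. So $K$ has all moments, and $p_*=\infty$. ∎

## 5. Local monotonicity and sharpness

### Proof of Theorem 3

We use the integrating factor of [1], but only inside a thin tube about $X$. Take $\bar R$ and $Z$ as in Section 3, and put
$$\varepsilon=\|\bar R^*\|_p,\qquad\eta=\tau\wedge\inf\{t:|Z_t|+|R_t|\ge\omega(X_t)\}.$$
If $\eta<\tau$, then $|Z_\eta|+|\bar R_\eta|\ge\omega(X_\eta)$. Whether or not $\eta<\tau$, it follows that
$$1\wedge(Y-X)^*_\tau\le\kappa\langle X^*\rangle^\kappa\,(Z^*_\eta+\bar R^*).\tag{13}$$

Before time $\eta$, the coefficients in (10) differ from $\sigma_j(X+Z)-\sigma_j(X)$ by at most $\Lambda(X)|\bar R|$. Fix $2\le p_1<p$. By Itô's formula and Young's inequality, the drift of $|Z|^{p_1}$ is at most
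$$p_1(\lambda(X)+1)|Z|^{p_1}+C\big(\Lambda(X)|\bar R|\big)^{p_1}.$$
Let $u_t=|Z_t|\exp\big(-\int_0^t(\lambda(X_s)+1)\,ds\big)$. Stop $u$ when it first reaches a level $x>0$. Localisation and Fatou's lemma give
$$x^{p_1}\,\mathbb P(u^*_\eta>x)\le C\,\mathbb E(n_X\bar R^*)^{p_1}\le C\varepsilon^{p_1}.$$
Since $p_1<p$ was arbitrary, $\|u^*_\eta\|_{p_2}\le C\varepsilon$ for every $p_2<p$.

Insert $Z^*_\eta\le u^*_\eta\exp\big(T+\int_0^T\lambda(X_t)\,dt\big)$ into (13). Hölder's inequality gives (P$_r$) whenever $1/r>1/p+1/b$. ∎

### Proof of Corollary 4

As in [1], Itô's formula shows that
$$\exp\Big(e^{-at}U_0(X_t)+\int_0^te^{-as}\big(U_1(X_s)-c\big)ds\Big)$$
is a positive supermartingale. The maximal inequality and $|x|^{1/c}\le c(1+U_0(x))$ give
$$\mathbb P(X^*>x)\le C\exp(-x^{1/c}/C).\tag{14}$$
So (A) holds. The supermartingale property and Jensen's inequality in time also give
$$\mathbb E\exp\Big(\frac1{Te^{aT}}\int_0^TU_0(X_t)\,dt\Big)+\mathbb E\exp\Big(\frac1{e^{aT}}\int_0^TU_1(X_t)\,dt\Big)<\infty.$$

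The function $U_0^{1/q}$ is Lipschitz, so $\nabla U_0$ grows at most polynomially, as does $\nabla U_1$. For large $\kappa$ we therefore have $U_i(y)\le U_i(x)+1$ whenever $|y-x|\le\omega(x)$. By Hölder's inequality, Theorem 3 applies with
$$\lambda=C+\frac{U_0}{q_0Te^{aT}}+\frac{U_1}{q_1e^{aT}},\qquad\frac1b=\frac1{q_0}+\frac1{q_1},$$
and with the exponent $1+(p-1)(1+1/c)>p$ in place of $p$. Thus $r_*>r$.

By (14), the radii $\rho_N=\exp(|\ln h|^{1/2})$ are admissible. Hence (2) is consistent of order $1/2$. It also satisfies $\max_k|Y_k|\le|X_0|+\rho_N+1$, and $\rho_N=O(N^\delta)$ for every $\delta>0$. Theorem 2(a) gives the last claim. ∎

### Proof of Theorem 1(c)

Fix $l\ge1$. Choose smooth probability densities $\phi_1,\psi_2,\phi_2,\dots,\psi_l,\phi_l$, supported in disjoint subintervals of $(0,T)$ in this order. On $\mathbb R^{l+2}$ consider the noiseless system
$$\dot s=1,\qquad\dot z=0,\qquad\dot u_1=z\phi_1(s)u_1,$$
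$$\dot u_k=z\phi_k(s)u_k+\psi_k(s)|u_{k-1}|^{1+\alpha}\qquad(2\le k\le l).$$
Let $X_0=(0,\zeta,0,\dots,0)$, where $\zeta$ is a standard exponential variable. Then (A$_\alpha$) holds and $X_t=(t,\zeta,0,\dots,0)$. The matrices $J_{s,t}$ are diagonal and $K=|J_{0,T}|=e^\zeta$. So $p_*=1$.

Let $Y$ solve the same system with $u_1(0)=\delta\in(0,1)$, so that $|R|\equiv\delta$. Then $u_1(T)=K\delta$ and $u_k(T)=Ku_{k-1}(T)^{1+\alpha}$. Hence
$$u_l(T)=K^{((1+\alpha)^l-1)/\alpha}\,\delta^{(1+\alpha)^{l-1}},$$
$$\mathbb P(u_l(T)\ge1)=\delta^{c_l},\qquad c_l=\frac{\alpha(1+\alpha)^{l-1}}{(1+\alpha)^l-1}.$$
Property (P$_r$) forces $\delta^{c_l/r}\le C\delta$, so $r_*\le c_l$. Since $c_l\to\alpha/(1+\alpha)$, the lower constant is sharp.

For $l=1$, Theorem 3 applies with $\lambda=|D\mu|+1$, any $p>2$ and any $b<1$, because $\int_0^T\lambda(X_t)\,dt=\zeta+T$. Thus $r_*=1=p_*$, and the upper constant is attained. ∎

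## 6. Proof of Theorem 5

We use the following observation twice. Let $V\ge0$ be an Itô process on $[s,T]$, and suppose that the drift of $V^p$ is at most $C(1+\Gamma)V^p$. Suppose also that $\Gamma\ge0$ and that $\int_0^T\Gamma\,dt$ has all exponential moments. Then $V_t^p\exp\big(-C\int_s^t(1+\Gamma)\big)$ is a nonnegative local supermartingale. The Cauchy–Schwarz inequality gives
$$\mathbb EV_t^{p/2}\le C'\big(\mathbb EV_s^p\big)^{1/2},\tag{15}$$
uniformly in $s\le t$.

### (i) Oscillators

**Moments.** Let $H=1+v^2/2+x^4/4$. Then $|f|+|g|\le CH^{1/2}$, and
$$\mathcal LH=(1-b)x^3v-ax^2v^2+vf+\tfrac12|g|^2\le CH-\tfrac a2x^2v^2 .$$
The diffusion coefficient of $H$ is bounded by $CH$. BDG and Gronwall's lemma give non-explosion and all moments of $H^*$. So (A$_1$) holds.

**An exponentially integrable quantity.** Put
$$\Gamma=v^4H^{-7/4},\qquad\phi=xv^3H^{-7/4}.$$
Since $|x|\le CH^{1/4}$ and $|v|\le CH^{1/2}$,
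$$|\phi|\le C,\qquad|\partial_v\phi|\le Cv^2H^{-3/2},\qquad|\partial_v^2\phi|\le CH^{-1}.$$
The vector field $v\partial_x-x^3\partial_v$ annihilates $H$. Therefore
$$\begin{aligned}\mathcal L\phi&=(v^4-3x^4v^2)H^{-7/4}+\big(f-ax^2v+(1-b)x^3\big)\partial_v\phi+\tfrac12|g|^2\partial_v^2\phi\\&\ge\Gamma-C-Cx^2v^2/H.\end{aligned}$$
Also $\mathcal L\log H\le C-\frac a2x^2v^2/H$. So for large $C_1$, the function $U=C_1\log H-\phi$ satisfies $\mathcal LU\le C-\Gamma$.

The function $U$ is bounded below and has a bounded diffusion coefficient. Hence $\int_0^T\Gamma\,dt$ is at most a constant plus the terminal value of a martingale with bounded quadratic variation. It therefore has all exponential moments.

**The linearised equation.** Let $(\xi_t,u_t)=J_{s,t}e$ with $|e|=1$. Put $\eta=u+ax^2\xi$, the linearisation of the classical Liénard variable. The terms containing $xv$ cancel, leaving
$$d\xi=(\eta-ax^2\xi)\,dt,\qquad d\eta=(f_x\xi+f_vu-3bx^2\xi)\,dt+(g_x\xi+g_vu)\,dW.$$
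Both coefficients of $\eta$ are bounded by $C\big(|\eta|+(1+x^2)|\xi|\big)$.

Let $w=H^{1/2}$. Then $w\ge1\vee(x^2/2)$ and $\mathcal Lw\le Cw$, and the diffusion coefficient of $w$ is bounded by $Cw$. For $M\ge1$ put
$$V=Mw\xi^2+\eta^2.$$
With $C$ independent of $M$, the drift of $V$ is at most
$$CV+(C-aM)x^4\xi^2+2Mw|\xi\eta|,$$
and its squared diffusion coefficient is at most $CV(V+x^4\xi^2)$.

Given $p\ge2$, we can therefore fix $M$ so large that the drift of $V^p$ is at most
$$pV^{p-1}\big(CV-x^4\xi^2+2Mw|\xi\eta|\big).$$
Constants may now depend on $M$. There are two cases.

- If $|v|\le1+x^2$, then $w\le C(1+x^2)$, so $2Mw|\xi\eta|\le x^4\xi^2+CV$.
- If $|v|>1+x^2$, then $H\le2v^2$, so $2Mw|\xi\eta|\le M^{1/2}H^{1/4}V\le4M^{1/2}\Gamma V$.

Thus (15) applies. Moreover $V_s\le C\langle X^*\rangle^4$ and $|J_{s,t}e|\le C\langle X^*\rangle^2V_t^{1/2}$. Since $p$ was arbitrary, $p_*=\infty$. Theorem 1 gives $r_*=\infty$.

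### (ii) Reaction systems

Until the solution leaves $(0,\infty)^2$, the coefficients of $x+y$ are bounded by $C(1+x+y)$. So the supremum of $x+y$ up to that time has all moments. The processes $\log x$ and $\log y$ have bounded diffusion coefficients and drifts at least $-C-kx^j$. Hence the solution neither explodes nor leaves the quadrant, and (A$_1$) holds.

Put $\Gamma=kx^{j-1}y$. Itô's formula for $\log x$ gives
$$\int_0^T\Gamma\,dt\le\log(x_T/x_0)+C-\int_0^T\frac{g_1}{x}\,dW.$$
Since $x_T$ has all moments and $g_1/x$ is bounded, $\int_0^T\Gamma\,dt$ has all exponential moments.

Let $(\xi,u)=J_{s,t}e$ and $V=(\xi+u)^2+u^2$, which is comparable to $|J_{s,t}e|^2$. The reaction terms cancel in the equation for $\xi+u$. In the equation for $u$ they contribute $-j\Gamma\xi-kx^ju$, and the second of these terms is dissipative. All other coefficients are bounded by $CV^{1/2}$. So the drift of $V^p$ is at most $C(1+\Gamma)V^p$. By (15), $p_*=\infty$, and hence $r_*=\infty$.

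If $g_1\,dW=\vartheta x\,dW^1$, then $x_T\ge x_0\exp(\vartheta W^1_T-C)$. This log-normal lower bound contradicts (14). Hence (H$_r$) fails for every $r$ and $T$.

### (iii) The Lorenz system

The solution is $X_t=(0,0,z_t)$, where
$$z_t=z_0\exp\big(b_3W^3_t-(a_3+b_3^2/2)t\big)<0.$$
So (A$_1$) holds. We have $J_t(1,1,0)^\top=(\xi_t,u_t,0)^\top$, where
$$d\xi=a_1(u-\xi)\,dt+b_1\xi\,dW^1,\qquad du=\big((a_2+|z|)\xi-u\big)dt+b_2u\,dW^2.$$
While $\xi$ and $u$ are positive, their logarithms have constant diffusion coefficients and drifts bounded below. So both stay positive. The inequality $a_1u/\xi+|z|\xi/u\ge2\sqrt{a_1|z|}$ then gives
$$\log(\xi_Tu_T)\ge2\sqrt{a_1}\int_0^T|z_t|^{1/2}dt-C+b_1W^1_T+b_2W^2_T .$$
By Jensen's inequality, the integral is at least
$$T\exp\Big(\frac1{2T}\int_0^T\log|z_t|\,dt\Big).$$
This is a nondegenerate log-normal variable independent of $(W^1,W^2)$, and it has no positive exponential moment. Hence $\mathbb E|J_T|^p=\infty$ for every $p>0$. So $p_*=0$, and Theorem 1 gives $r_*=0$. ∎

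## References

1. M. Hutzenthaler, A. Jentzen, *On a perturbation theory and on strong convergence rates for stochastic ordinary and partial differential equations with non-globally monotone coefficients*, Ann. Probab. 48 (2020); arXiv:1401.0295.
2. A. Hudde, M. Hutzenthaler, S. Mazzonetto, *A stochastic Gronwall inequality and applications to moments, strong completeness, strong local Lipschitz continuity, and perturbations*, arXiv:1903.08727.
3. L. Dai, X. Wang, *Perturbation estimates for order-one strong approximations of SDEs without globally monotone coefficients*, arXiv:2401.00385.
4. L. Dai, X. Wang, *Higher order numerical methods for SDEs without globally monotone coefficients*, arXiv:2410.04697.
5. M. Hutzenthaler, A. Jentzen, X. Wang, *Exponential integrability properties of numerical approximation processes for nonlinear stochastic differential equations*, Math. Comp. 87 (2018); arXiv:1309.7657.
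6. A. Hudde, M. Hutzenthaler, A. Jentzen, S. Mazzonetto, *On the Itô–Alekseev–Gröbner formula for stochastic differential equations*, arXiv:1812.09857.
7. J. R. Dause, P. K. Friz, A. Jentzen, J. Song, *Controlled fields, rough stochastic calculus, and Itô–Wentzell–Alekseev–Gröbner identities*, arXiv:2603.05388.
8. M. V. Tretyakov, Z. Zhang, *A fundamental mean-square convergence theorem for SDEs with locally Lipschitz coefficients and its applications*, SIAM J. Numer. Anal. 51 (2013); arXiv:1212.1352.
9. T. Johnston, *Ignoring blow-ups for approximations*, arXiv:2611.08208.
10. M. Hairer, M. Hutzenthaler, A. Jentzen, *Loss of regularity for Kolmogorov equations*, Ann. Probab. 43 (2015).
11. W.-J. Beyn, R. Kruse, *Two-sided error estimates for the stochastic theta method*, Discrete Contin. Dyn. Syst. Ser. B 14 (2010).
12. M. Hutzenthaler, A. Jentzen, *Numerical approximations of stochastic differential equations with non-globally Lipschitz continuous coefficients*, Mem. Amer. Math. Soc. 236 (2015); arXiv:1203.5809.
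13. S. Yu. Pilyugin, S. Tikhomirov, *Lipschitz shadowing implies structural stability*, Nonlinearity 23 (2010).
14. P. E. Kloeden, E. Platen, *Numerical Solution of Stochastic Differential Equations*, Springer, 1992.
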